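\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\perf}{\mathsf{perf}}
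\newcommand{\op}{\mathsf{op}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Jacobians of noncommutative motives via two curves]{Jacobians of noncommutative motives\\ via two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Marcolli and Tabuada on the Jacobian $\bJ(N)$ of a noncommutative Chow motive $N$. The abelian variety $\bJ(N)$ is obtained as the image of one homomorphism between the Jacobians of two curves, and its properties follow by linear algebra. The proof needs neither the semi-simplicity of numerical motives, nor a comparison of categories of homological or numerical motives, nor projectors onto intermediate Jacobians. It also shows that $\bJ(\perf(X))$ is always a quotient of the product of the intermediate algebraic Jacobians of $X$, and that the known sufficient condition for the two to be isogenous is necessary.
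\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Jacobians}
Let $X$ be a smooth projective scheme of dimension $d$ over an algebraically closed field $k\subseteq\bbC$. Its odd Betti cohomology, with the Hodge filtration $F$, defines Griffiths' complex tori
\[
J_i(X):=H_B^{2i+1}(X,\bbC)\big/\big(F^{i+1}+H_B^{2i+1}(X,\bbZ)\big)\,,\qquad 0\le i\le d-1\,.
\]
The Abel--Jacobi images of the algebraically trivial cycles of codimension $i+1$ are dense in a subtorus of $J_i(X)$. This subtorus is an abelian variety defined over $k$, the {\em intermediate algebraic Jacobian} $J_i^a(X)$; see \cite{Lieberman} and \cite[\S2.3]{Vial}. The extreme cases are $J_0^a(X)=\Pic^0(X)$ and $J^a_{d-1}(X)=\Alb(X)$.

Marcolli and Tabuada \cite{MT} attached to each noncommutative Chow motive $N$ an object $\bJ(N)$ of the category $\Ab(k)_\bbQ$ of abelian varieties up to isogeny. They embed $\Ab(k)_\bbQ$ into noncommutative homological and numerical motives, use the semi-simplicity of the latter \cite{Numerical} to cut $\bJ(N)$ out of $N$, and lift this summand back to homological motives. For the dg category $\perf(X)$ of perfect complexes, they compare the result with the $J_i^a(X)$ by means of Vial's projectors \cite{Vial}. The later accounts known to us, such as \cite[\S7]{survey} and \cite{book}, use the same construction.

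\subsection*{Motivating question}
The functor $\bJ$ is meant to capture the part of $N$ that comes from curves, whereas its construction rests on a structure theorem for all numerical motives.

\smallskip

{\it Question: Can $\bJ(N)$ be constructed and computed using only Jacobians of curves?}

\subsection*{Statement of results}
Let $k$ now be any field of characteristic zero. We write $\NChow(k)_\bbQ$ for the category of noncommutative Chow motives and $HP^\pm$ for even and odd periodic cyclic homology. These, and the noncommutative standard conjecture $D_{NC}$, are reviewed in \S\ref{sec:prelim}. Following \cite{MT}, put
\[
HP^-_{\mathrm{curv}}(N):=\sum_{C,\ \Gamma:\perf(C)\to N}\Img HP^-(\Gamma)\ \subseteq\ HP^-(N)\,,
\]
with $C$ running over smooth projective curves. The first result we reprove is \cite[Thm.~1.3]{MT}.

\begin{theorem}[Marcolli--Tabuada]\label{thm:main}
\leavevmode
\begin{itemize}
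\item[(i)] There exists a $\bbQ$-linear additive functor $\bJ:\NChow(k)_\bbQ\to\Ab(k)_\bbQ$ with the two properties below.
\item[(ii)] Each $N$ receives a morphism $\Gamma_N:\perf(C_N)\to N$, with $C_N$ a smooth projective curve, such that $H^1_{dR}(\bJ(N))$ identifies with the subspace $\Img HP^-(\Gamma_N)$ of $HP^-_{\mathrm{curv}}(N)$.
\item[(iii)] If $D_{NC}(\perf(C)\otimes N)$ holds for all smooth projective curves $C$, or just for $C=C_N$, then this subspace is everything: $H^1_{dR}(\bJ(N))=HP^-_{\mathrm{curv}}(N)$.
\end{itemize}
\end{theorem}

The construction is as follows. Choose curves $C,D$ and morphisms
\[
\perf(C)\stackrel{\alpha}{\too}N\stackrel{\beta}{\too}\perf(D)
\]
such that, on $HP^-$, the image of $\alpha$ is as large as possible and the kernel of $\beta$ is as small as possible. The composite is a correspondence between curves, so it gives a morphism $J(C)\to J(D)$. {\em We define $\bJ(N)$ to be its image.} The resulting functor is isomorphic to the one of \cite{MT}; this is checked in \S\ref{sec:comparison} and is not used elsewhere.

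For $X$ smooth projective of dimension $d$, let $NH^{2i+1}_{dR}(X)\subseteq H^{2i+1}_{dR}(X)$ be the sum of the subspaces $\gamma_*H^1_{dR}(C)$, over all curves $C$ and all $\gamma\in CH^{i+1}(C\times X)_\bbQ$. The intersection form restricts to pairings
\begin{equation}\label{eq:pairings}
NH_{dR}^{2d-2i-1}(X)\times NH_{dR}^{2i+1}(X)\too k\,,\qquad 0\le i\le d-1\,.
\end{equation}
The second result contains \cite[Thm.~1.7]{MT}, which is the case of non-degenerate pairings.\footnote{The product below is denoted by $\cup$ in the arXiv version of \cite{MT}.}

\begin{theorem}\label{thm:main2}
Suppose that $k\subseteq\bbC$ is algebraically closed. For every smooth projective $k$-scheme $X$ of dimension $d$ there is a surjection in $\Ab(k)_\bbQ$
\[
\theta:\prod_{i=0}^{d-1}J_i^a(X)\too\bJ(\perf(X))\,.
\]
It is an isomorphism if and only if the pairings \eqref{eq:pairings} are non-degenerate. In that case $H^1_{dR}(\bJ(\perf(X)))\simeq\bigoplus_{i=0}^{d-1}NH^{2i+1}_{dR}(X)$ over $k$, and hence also over $\bbC$.
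\end{theorem}

We recover in particular \cite[Cor.~1.9]{MT}.

\begin{corollary}\label{cor:main}
Over such a field, $\bJ(\perf(C))\simeq J(C)$ for a smooth projective curve $C$, and $\bJ(\perf(S))\simeq\Pic^0(S)\times\Alb(S)$ for a smooth projective surface $S$.
\end{corollary}

The proof of Theorem~\ref{thm:main} uses only the background facts (A)--(D) of \S\ref{sec:prelim}. All four predate \cite{MT} and are needed there too. Theorem~\ref{thm:main2} uses in addition the basic properties of Abel--Jacobi maps and the Betti--de Rham comparison. The question above thus has a positive answer.

The method has classical antecedents. Discarding the classes that no correspondence to a curve can detect is a cohomological form of Griffiths' incidence equivalence \cite{Griffiths}, and $\theta$ is the analogue of the surjection from $J_i^a(X)$ onto the higher Picard variety of H.~Saito \cite{Saito}; see Peters' survey \cite{Peters}. Vial \cite[\S2]{Vial} builds his projectors by generating $NH^{2i+1}$ with a single curve and composing correspondences from a curve to $X$ and back. What is added here is the observation that, once $\alpha$ and $\beta$ are chosen independently, this needs no geometry of the middle object and no non-degeneracy, and yields the whole functor $\bJ$.

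\section{Preliminaries}\label{sec:prelim}
The field $k$ has characteristic zero. Smooth projective $k$-schemes are taken to be equidimensional, but may be disconnected. A {\em curve} is such a scheme $C$ of dimension one, and $J(C):=\Pic^0(C)$. Requiring curves to be geometrically connected would not change the theorems; see Remark~\ref{rk:connected}.

\subsection{Abelian varieties}\label{sub:ab}
Since $H^1_{dR}$ is contravariant, we work with the covariant $\bbQ$-linear functor $H(A):=H^1_{dR}(A^\vee)$ on $\Ab(k)_\bbQ$, where $A^\vee$ is the dual abelian variety, and we write $u_*:=H(u)$. One has $H(J(C))=H^1_{dR}(C)$ canonically. A polarization of $A$ identifies $H(A)$ with $H^1_{dR}(A)$, and such a choice is understood in Theorems~\ref{thm:main} and~\ref{thm:main2}.

\begin{itemize}
\item[(A)] (Poincar\'e; see \cite[\S12]{MilneAV}.) The category $\Ab(k)_\bbQ$ is abelian, and its monomorphisms and epimorphisms split.
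\item[(B)] (Weil; see \cite[\S3]{Scholl} and \cite[\S4.3]{Andre}.) For curves $C$ and $D$, the maps $H^1_{dR}(C)\to H^1_{dR}(D)$ induced by elements of $CH^1(C\times D)_\bbQ$ are exactly the maps $u_*$ with $u:J(C)\to J(D)$ in $\Ab(k)_\bbQ$. The projection of $H^*_{dR}(C)$ onto $H^1_{dR}(C)$ is induced by an idempotent $\pi^1\in CH^1(C\times C)_\bbQ$.
\end{itemize}
By (A) the functor $H$ is exact. As $\dim H(A)=2\dim A$, it is then also faithful.

\subsection{Noncommutative motives}
Take smooth proper dg categories as objects and $K_0(\cA^\op\otimes\cB)_\bbQ$ as morphisms from $\cA$ to $\cB$, composed by tensoring bimodules. The idempotent completion of this category is $\NChow(k)_\bbQ$; see \cite[\S4.1]{book}. It is additive and rigid symmetric monoidal, and its unit $\mathbf 1$ has endomorphism ring $\bbQ$. For smooth projective $X$ the object $\perf(X)$ is self-dual, and $\perf$ turns disjoint unions into direct sums.

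\begin{itemize}
\item[(C)] (\cite[Thm.~9.2]{Galois}.) $HP^\pm$ is a $\bbQ$-linear $\otimes$-functor from $\NChow(k)_\bbQ$ to finite dimensional super $k$-vector spaces.
\item[(D)] (Hochschild--Kostant--Rosenberg and Grothendieck--Riemann--Roch; see \cite[Thm.~1.1]{CvsNC} and \cite[proof of Thm.~1.3]{Galois}, or \cite[\S3]{note}.) For smooth projective $X$, the spaces $HP^+(\perf(X))$ and $HP^-(\perf(X))$ identify with $H_{dR}^{\mathrm{even}}(X)$ and $H_{dR}^{\mathrm{odd}}(X)$. Under these identifications the maps $HP^\pm(f)$, with $f:\perf(X)\to\perf(Y)$, are exactly the maps $\gamma_*$ with $\gamma\in CH^*(X\times Y)_\bbQ$.
\end{itemize}
For a morphism $f$ of $\NChow(k)_\bbQ$ we write $f_*:=HP^-(f)$.

\begin{lemma}\label{lem:curves}
Let $C$ and $D$ be curves.
\begin{itemize}
\item[(i)] For each $f:\perf(C)\to\perf(D)$ there is a $u:J(C)\to J(D)$ with $u_*=f_*$.
\item[(ii)] For each $u:J(C)\to J(D)$ there is a $\widetilde u:\perf(C)\to\perf(D)$ with $\widetilde u_*=u_*$ and $HP^+(\widetilde u)=0$.
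\end{itemize}
\end{lemma}
\begin{proof}
(i) By (D), $f_*$ is induced by a cycle on $C\times D$. Only its component of codimension one acts on $H^1_{dR}(C)$, so (B) applies. (ii) By (B), $u_*$ is induced by some $\gamma\in CH^1(C\times D)_\bbQ$. Apply (D) to $\gamma\circ\pi^1$.
\end{proof}

\subsection{The conjecture $D_{NC}$}\label{sub:D}
By (C), the categorical trace of an endomorphism $h$ is
\begin{equation}\label{eq:trace}
\tr(h)=\tr HP^+(h)-\tr HP^-(h)\,.
\end{equation}
A morphism $f:M\to N$ is {\em numerically trivial} if $\tr(gf)=0$ for all $g:N\to M$, and {\em homologically trivial} if $HP^\pm(f)=0$. The conjecture $D_{NC}(N)$ says that the two notions coincide on $K_0(N)_\bbQ=\Hom(\mathbf 1,N)$. Each notion defines a $\otimes$-ideal, and so is preserved by the duality isomorphism $\Hom(\mathbf 1,\perf(C)\otimes N)\simeq\Hom(\perf(C),N)$. Hence $D_{NC}(\perf(C)\otimes N)$ says that every numerically trivial morphism $\perf(C)\to N$ is homologically trivial.

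\section{A key factorization}\label{sec:key}
For a noncommutative Chow motive $N$, put
\[
V(N):=HP^-_{\mathrm{curv}}(N)\,,\qquad
K(N):=\bigcap_{D,\ g:N\to\perf(D)}\Ker g_*\,,
\]
with $D$ running over curves, and let
\[
W(N):=V(N)\big/\big(V(N)\cap K(N)\big)\,.
\]
For $f:N\to N'$, the map $f_*$ sends $V(N)$ into $V(N')$ and $K(N)$ into $K(N')$, directly from the definitions. So $W$ is a $\bbQ$-linear functor to $k$-vector spaces. We now realize $W(N)$ as the cohomology of an abelian variety.

Since $HP^-(N)$ is finite dimensional, finitely many terms suffice in the sum defining $V(N)$ and in the intersection defining $K(N)$. Taking disjoint unions, we get curves $C,D$ and morphisms
\begin{equation}\label{eq:alphabeta}
\perf(C)\stackrel{\alpha}{\too}N\stackrel{\beta}{\too}\perf(D)\,,\qquad \Img\alpha_*=V(N)\,,\quad\Ker\beta_*=K(N)\,.
\end{equation}
By Lemma~\ref{lem:curves}(i), $(\beta\alpha)_*=u_*$ for some $u:J(C)\to J(D)$. Define $\bJ(N):=\Img u$, so that $u$ factors as
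\[
J(C)\stackrel{p}{\twoheadrightarrow}\bJ(N)\stackrel{j}{\hookrightarrow}J(D)\,.
\]

\begin{lemma}\label{lem:key}
There is an identification $H(\bJ(N))=W(N)$ under which $p_*$ is $\alpha_*$ followed by the projection $V(N)\to W(N)$, and $j_*$ is induced by $\beta_*$.
\end{lemma}
\begin{proof}
By \eqref{eq:alphabeta}, the maps $\alpha_*$ and $\beta_*$ induce a factorization
\[
H^1_{dR}(C)\twoheadrightarrow W(N)\hookrightarrow H^1_{dR}(D)
\]
of $u_*$ into a surjection and an injection. As $H$ is exact, $u_*=j_*p_*$ is another one. Two such factorizations of a linear map are uniquely isomorphic.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
For each $N$, fix the data of \S\ref{sec:key}. Using (A), fix also a section $s$ of $p$ and a retraction $r$ of $j$.

\smallskip

{\bf Item (i)} Let $f:N\to N'$ be a morphism, and mark the data of $N'$ with primes. By Lemmas~\ref{lem:curves}(i) and~\ref{lem:key} there is a $v:J(C)\to J(D')$ with
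\[
v_*=(\beta'f\alpha)_*=j'_*\circ W(f)\circ p_*\,.
\]
Set $\bJ(f):=r'vs:\bJ(N)\to\bJ(N')$. Then $\bJ(f)_*=W(f)$. Since $W$ is a $\bbQ$-linear functor and $H$ is faithful, $\bJ$ is a $\bbQ$-linear, hence additive, functor. Taking $f=\id_N$ with two sets of choices shows that $\bJ$ is independent of the choices up to canonical isomorphism.

\smallskip

{\bf Item (ii)} Put $C_N:=C$ and $\Gamma_N:=\alpha\circ\widetilde{sp}$. As $p_*$ is onto, $(\Gamma_N)_*=\alpha_*s_*p_*$ has the same image as $\alpha_*s_*:W(N)\to V(N)$. By Lemma~\ref{lem:key} and the equality $p_*s_*=\id$, the latter map is a section of the projection $V(N)\to W(N)$. It therefore identifies $H^1_{dR}(\bJ(N))\simeq H(\bJ(N))=W(N)$ with $\Img HP^-(\Gamma_N)$, and
\begin{equation}\label{eq:split}
HP^-_{\mathrm{curv}}(N)=\Img HP^-(\Gamma_N)\oplus\big(V(N)\cap K(N)\big)\,.
\end{equation}

\smallskip

{\bf Item (iii)} Put $e:=\id_{J(C)}-sp$ and $f:=\alpha\circ\widetilde e:\perf(C)\to N$. The image of $e_*$ is $\Ker p_*=\alpha_*^{-1}(K(N))$. Hence
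\[
\Img f_*=V(N)\cap K(N)\,,\qquad HP^+(f)=0\,.
\]
For every $g:N\to\perf(C)$ the map $g_*$ kills $K(N)$. So $HP^\pm(gf)=0$, and $\tr(gf)=0$ by \eqref{eq:trace}. Thus $f$ is numerically trivial. By \S\ref{sub:D}, the conjecture $D_{NC}(\perf(C)\otimes N)$ gives $f_*=0$, so the second summand of \eqref{eq:split} vanishes. \qed

\begin{remark}\label{rk:connected}
Every abelian variety over an infinite field is a quotient of the Jacobian of a geometrically connected curve \cite[Thm.~10.1]{MilneJV}. If $w:J(C')\to J(C)$ is such a surjection, one may replace $\alpha$ by $\alpha\circ\widetilde w$ in \eqref{eq:alphabeta}. So geometrically connected curves already generate $HP^-_{\mathrm{curv}}(N)$, and $C_N$ can be chosen among them.
\end{remark}

\section{Bilinear pairings}
When $N=\perf(X)$, the second summand of \eqref{eq:split} is the radical of an intersection form.

\begin{proposition}\label{prop:pairings}
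Let $X$ be smooth projective of dimension $d$, and let $N=\perf(X)$. Then $V(N)=\bigoplus_{i=0}^{d-1}NH^{2i+1}_{dR}(X)$, and $K(N)$ is the orthogonal of $V(N)$ in $H^{\mathrm{odd}}_{dR}(X)$. In particular, $V(N)\cap K(N)=0$ if and only if the pairings \eqref{eq:pairings} are non-degenerate.
\end{proposition}
\begin{proof}
By (D), $V(N)$ is the sum of the spaces $\gamma_*H^1_{dR}(C)$, with $C$ a curve and $\gamma\in CH^*(C\times X)_\bbQ$. Splitting $\gamma$ into homogeneous components gives the first claim. Again by (D), $K(N)$ consists of the $x\in H^{\mathrm{odd}}_{dR}(X)$ killed by the transposes ${}^t\gamma$ of all these cycles. For $c\in H^1_{dR}(C)$ the projection formula gives
\[
\langle\gamma_*c,\,x\rangle_X=\langle c,\,{}^t\gamma_*x\rangle_C\,.
\]
By Poincar\'e duality on $C$, it follows that ${}^t\gamma_*x=0$ exactly when $x$ is orthogonal to $\gamma_*H^1_{dR}(C)$. This is the second claim. The last one follows because the intersection form is skew-symmetric on $H_{dR}^{\mathrm{odd}}(X)$ and pairs degree $2i+1$ only with degree $2d-2i-1$.
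\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}
We first unwind the definition of $J_i^a(X)$. For a curve $C$ and an integral cycle $\gamma\in CH^{i+1}(C\times X)$, there is a homomorphism of tori $q_\gamma:J(C)(\bbC)\to J_i(X)$ which acts on rational first homology as $\gamma_*:H^1_B(C,\bbQ)\to H_B^{2i+1}(X,\bbQ)$. It sends the class of an algebraically trivial divisor $z$ to the Abel--Jacobi image of $\gamma_*z$; see \cite[\S12.2]{Voisin}. The cycles $\gamma_*z$ generate the algebraically trivial cycles of codimension $i+1$. Hence $J^a_i(X)(\bbC)$ is the sum of the images of the $q_\gamma$. As $k$ is algebraically closed, abelian varieties over $k$ acquire no new homomorphisms over $\bbC$ (Chow; see \cite[Thm.~3.19]{Conrad}). So each $q_\gamma:J(C)\to J_i^a(X)$ is defined over $k$.

By taking disjoint unions and clearing denominators, choose for each $i$ a curve $C_i$ and an integral cycle $\gamma_i\in CH^{i+1}(C_i\times X)$ with $\gamma_{i*}H^1_{dR}(C_i)=NH^{2i+1}_{dR}(X)$. Write $q_i:=q_{\gamma_i}$. The Betti--de Rham comparison isomorphism \cite{Grothendieck} respects the action of homogeneous correspondences up to nonzero scalars, so it respects their images and kernels. This has two consequences.
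\begin{itemize}
\item The space $\gamma_{i*}H^1_B(C_i,\bbQ)$ contains $\gamma_*H^1_B(C,\bbQ)$ for every pair $(C,\gamma)$ as above. So $\Img q_i$ contains every $\Img q_\gamma$, and $q_i:J(C_i)\to J_i^a(X)$ is onto.
\item The first homology of $J_i^a(X)$ injects into that of $J_i(X)$. So $q_{i*}$ and $\gamma_{i*}$ have the same kernel on $H^1_B(C_i,\bbQ)$, and hence on $H^1_{dR}(C_i)$.
\end{itemize}

Now let $N:=\perf(X)$ and $C:=\coprod_iC_i$. By (D) there is an $\alpha:\perf(C)\to N$ with $\alpha_*=\bigoplus_i\gamma_{i*}$. Its image is $V(N)$ by Proposition~\ref{prop:pairings}, so we may use this $\alpha$ in \eqref{eq:alphabeta}. The surjection $q:=\prod_iq_i:J(C)\to\prod_iJ_i^a(X)$ satisfies
\[
\Ker q_*=\Ker\alpha_*\subseteq\Ker p_*\,.
\]
Since $H$ is exact and faithful, $p$ vanishes on $\Ker q$. Thus $p=\theta q$ for a surjection $\theta:\prod_iJ_i^a(X)\to\bJ(N)$. By Lemma~\ref{lem:key}, $\theta_*$ is the projection
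\[
H^1_{dR}(C)/\Ker\alpha_*=V(N)\too W(N)\,.
\]
So $\theta$ is an isomorphism if and only if $V(N)\cap K(N)=0$. By Proposition~\ref{prop:pairings} this is equivalent to the non-degeneracy of \eqref{eq:pairings}, and it gives
\[
H^1_{dR}(\bJ(N))\simeq W(N)=V(N)=\textstyle\bigoplus_{i}NH^{2i+1}_{dR}(X)\,.
\]
The theorem is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The two consequences above give $\dim NH^{2i+1}_{dR}(X)=2\dim J^a_i(X)$. For $i=0$ and $i=d-1$ one has $J_i^a(X)(\bbC)=J_i(X)$, and so $NH^{2i+1}_{dR}(X)=H^{2i+1}_{dR}(X)$. When $d\le2$ there are no other values of $i$. The pairings \eqref{eq:pairings} are then non-degenerate by Poincar\'e duality, and Theorem~\ref{thm:main2} applies.
\end{proof}

\section{Comparison with the original construction}\label{sec:comparison}
Let $\NNum(k)_\bbQ$ be the idempotent completion of $\NChow(k)_\bbQ$ modulo numerically trivial morphisms. In \cite[\S4]{MT}, $\Ab(k)_\bbQ$ is embedded in this semi-simple category by sending the Jacobian of a curve $E$ to the summand of $\perf(E)$ cut out by $\pi^1$. The Jacobian of $N$, which we denote by $\bJ^{\mathrm{MT}}(N)$, is defined there as the sum of the simple summands of $N$ that lie in $\Ab(k)_\bbQ$. Hence
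\begin{equation}\label{eq:MT}
\Hom(J(E),\bJ^{\mathrm{MT}}(N))=\{f:\perf(E)\to N\mid f=f\pi^1\}\big/\!\sim_{\mathrm{num}}\,,
\end{equation}
naturally in $N$ and in $J(E)$.

\begin{proposition}
The functors $\bJ$ and $\bJ^{\mathrm{MT}}$ are isomorphic.
\end{proposition}
\begin{proof}
Choosing $\alpha=\beta=\id$ for the motive $\perf(E)$ gives $\bJ(\perf(E))=J(E)$. Applying $H$, one sees that $\bJ(\pi^1)=\id$ and $\bJ(\widetilde u)=u$, and that the data attached to any $N$ satisfy $\bJ(\alpha)=p$ and $\bJ(\beta)=j$. Hence all morphisms $a:J(E)\to\bJ(N)$ and $b:\bJ(N)\to J(E)$ lift to $\NChow(k)_\bbQ$:
\[
a=\bJ(\alpha\circ\widetilde{sa}\circ\pi^1)\,,\qquad b=\bJ(\widetilde{br}\circ\beta)\,.
\]
For $f=f\pi^1:\perf(E)\to N$ and $g:N\to\perf(E)$, formula \eqref{eq:trace} reads
\[
\tr(gf)=-\tr\big(\bJ(g)_*\bJ(f)_*\big)\,.
\]
So $f$ is numerically trivial if $\bJ(f)=0$. If $\bJ(f)\neq0$, then by (A) there is a $b$ such that $b\circ\bJ(f)$ is a nonzero idempotent, and a lift $g$ of $b$ has $\tr(gf)\ne0$. Therefore $f\mapsto\bJ(f)$ is a bijection from \eqref{eq:MT} onto $\Hom(J(E),\bJ(N))$, natural in $N$ and in $J(E)$. Every object of $\Ab(k)_\bbQ$ is a summand of a Jacobian, so the Yoneda lemma finishes the proof.
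\end{proof}

\end{document}
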